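\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\g{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\kk{\mathbf{k}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title[Tensor product multiplicities for Kac--Moody algebras]
{Tensor product multiplicities, string cones and their facets for Kac--Moody algebras}
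\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Berenstein and Zelevinsky \cite{BZ} expressed the tensor product multiplicities of a
semisimple Lie algebra as numbers of lattice points in explicit convex polytopes.
Their polytopes depend on a reduced word $\ii$ for the longest element $w_0$ of the Weyl
group. The inequalities are indexed by \emph{$\ii$-trails}, which record the
nonvanishing monomials in the Chevalley generators acting on a fundamental module of the
Langlands dual algebra. The proof relies on the possibility of moving any letter to
either end of a reduced word for $w_0$. Nothing of this kind is possible in an infinite
Weyl group.

For symmetrizable Kac--Moody algebras, the multiplicities are given by Littelmann's path
model \cite{L1}, and string parameters are characterized by recursively defined
piecewise-linear inequalities \cite{L2,Fu}. Explicit \emph{linear} inequalities have
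been available under additional hypotheses. Nakashima and Zelevinsky \cite{NZ} need a
positivity assumption on the word, and Nakashima's multiplicity formula \cite{N1} needs
a similar one; such assumptions have been verified for special words, see for example
\cite{H}. The work closest to ours is that of Joseph \cite{J}. He asks for a minimal
system of linear inequalities for an arbitrary Kac--Moody algebra and an arbitrary reduced
word, and obtains a description by trails conditional on the conjectural absence of
``false trails.''

In this paper we prove a polyhedral formula for the tensor product multiplicities of
\emph{every} Kac--Moody algebra, with no positivity assumption on the word
(Theorem~\ref{th:main}). Symmetrizability is not needed if the multiplicities are defined
through characters. The element $w_0$ is replaced by any sufficiently large $w$, and the
elements $s_iw_0$ by all the elements covered by $w$ in the Bruhat order. For $w=w_0$ we
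recover \cite[Theorem~2.3]{BZ}. We also describe the string cones of all Demazure crystals,
and the functions $\varepsilon_i^*$ on them, unconditionally (Theorem~\ref{th:string}).

Two questions about such a formula arise already in finite type. The first is how to list
the trails. Kanakubo, Koshevoy and Nakashima \cite{KKN} give an algorithm for the classical
types, for $G_2$, and for some nodes of the other exceptional diagrams. We give one formula
for the generating polynomial of trails, valid in all types and involving only the Cartan
matrix (Theorem~\ref{th:formula}). The second question is which inequalities are needed.
We show that a minimal system is indexed by the vertices of certain Newton polytopes
(Theorem~\ref{th:minimal}); this extends a result of Koshevoy and Schumann
\cite[Proposition~1]{KS} for finite simply-laced types. In that setting they conjecture that
an inequality is needed exactly when its monomial has coefficient $1$. We show that this
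test fails for Kac--Moody algebras, and that the trails need not fill their Newton polytope
(Theorem~\ref{th:counter}). We do not settle their conjecture in finite type.

Our method is geometric lifting as in \cite{BZ}, with no braid moves. The lifted crystal
operators come from \cite[Theorem~5.10]{BZ} and \cite{BK,N2}. The idea of cutting out a
crystal by a tropicalized potential is due to Berenstein and Kazhdan \cite{BK}; see also
\cite{KN}. The functions which serve here as terms of the potential are the Bott--Samelson
coordinates on a Schubert cell. Their tropicalizations are nonnegative exactly when certain
vectors over $\RR((\epsilon))$ have no pole, and this property is visibly preserved by the
crystal operators. Integrality conditions of this sort are familiar in finite type from
the theory of Mirkovi\'c--Vilonen cycles \cite{BG,Kam}.

Sections~\ref{sec:LR} and \ref{sec:string} contain the statements on multiplicities and on
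string cones. The geometric results are collected in Section~\ref{sec:lift}.
All proofs are given in Sections~\ref{sec:pf-lift}--\ref{sec:pf-min}.

\section{Tensor product multiplicities}
\label{sec:LR}

\subsection{Background on Kac--Moody algebras}
Let $\g$ be the split real Kac--Moody algebra of an arbitrary generalized Cartan matrix
$A=(a_{ij})_{i,j\in I}$. Its simple coroots $\alpha_i^\vee\in\hh$ are linearly independent,
as are its simple roots $\alpha_i\in\hh^*$, and $\la\alpha_i^\vee,\alpha_j\ra=a_{ij}$.
For a weight $\lambda$ we write $\lambda_i=\la\alpha_i^\vee,\lambda\ra$, and we fix $\rho$
with all $\rho_i=1$. Let $W$ be the Weyl group, and $R(w)$ the set of reduced words for $w$.

For a dominant integral weight $\lambda$, let $V_\lambda$ be the maximal integrable module
of highest weight $\lambda$. Define $c_{\lambda,\nu}^\mu$ by
$$\ch V_\lambda\cdot\ch V_\nu=\sum_\mu c_{\lambda,\nu}^\mu\ch V_\mu .$$
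If $A$ is symmetrizable then $V_\lambda$ is simple, and $c_{\lambda,\nu}^\mu$ is the
multiplicity of $V_\mu$ in $V_\lambda\otimes V_\nu$.

We use two character formulas, proved for arbitrary $A$ by Kumar and Mathieu
(see \cite[Chapter~VIII]{Ku} and \cite{M}). The first is
\begin{equation}\label{eq:WK}
\ch V_\lambda\cdot\sum_{u\in W}\sgn(u)e^{u\rho}=\sum_{u\in W}\sgn(u)e^{u(\lambda+\rho)} .
\end{equation}
The second concerns the Demazure module $V_{\lambda,w^{-1}}\subset V_\lambda$, generated
over the Borel subalgebra by a vector of weight $w^{-1}\lambda$. For
$(i_1,\dots,i_m)\in R(w)$, we have
\begin{equation}\label{eq:Dem}
\ch V_{\lambda,w^{-1}}=D_{i_m}\cdots D_{i_1}e^\lambda,\qquad
D_je^\xi=\frac{e^\xi-e^{s_j\xi-\alpha_j}}{1-e^{-\alpha_j}} .
\end{equation}

The dual algebra ${}^L\g$ has simple roots $\alpha_i^\vee$, simple coroots $\alpha_i$, and
fundamental weights $\omega_i^\vee$. From now on $e_i$ and $f_i$ denote \emph{its}
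Chevalley generators, and $e_i^{(n)},f_i^{(n)}$ their divided powers. Fix a highest vector
$v_i$ in the ${}^L\g$-module $V_{\omega_i^\vee}$. The extremal vectors $v_\gamma$, for
$\gamma\in W\omega_i^\vee$, are normalized by $v_{\omega_i^\vee}=v_i$ and by
$v_{s_j\gamma}=f_j^{(n)}v_\gamma$ whenever $n=\la\gamma,\alpha_j\ra\ge0$.
Each of them spans its weight space.

For $\ii=(i_1,\dots,i_m)\in R(w)$, put
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k}^\vee,\qquad
\sigma_k(t)=t_k+\sum_{l>k}a_{i_k,i_l}t_l .$$
We call $k$ \emph{removable} if deleting $i_k$ from $\ii$ leaves a reduced word, and we
denote by $u_k=s_{\beta_k}w$ the product of that word. The $u_k$ for removable $k$ are
exactly the elements covered by $w$ in the Bruhat order.

\subsection{Polyhedral expressions for the multiplicities}
\label{sec:main}
The following is the definition from \cite{BZ}, in the equivalent form given in
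\cite[Proposition~9.1]{BZ}.

\begin{definition}
Let $\gamma,\delta\in W\omega_i^\vee$. An \emph{$\ii$-trail} from $\gamma$ to $\delta$ is a
sequence $\pi=(\gamma=\gamma_0,\dots,\gamma_m=\delta)$ such that
$\gamma_{k-1}-\gamma_k=c_k\alpha_{i_k}^\vee$ with $c_k\in\ZZ_{\ge0}$, and
$$f_{i_m}^{(c_m)}\cdots f_{i_1}^{(c_1)}v_\gamma=N_\pi v_\delta\quad\text{with }N_\pi\ne0 .$$
We set
$d_k(\pi)=\frac12\la\gamma_{k-1}+\gamma_k,\alpha_{i_k}\ra=\la\gamma_{k-1},\alpha_{i_k}\ra-c_k$.
\end{definition}

Call $w\in W$ \emph{$n$-large} if $w\ge u$ for every $u$ of length at most $n$.
In finite type, $w_0$ is $n$-large for all $n$. In general, any reduced word can be extended
on the right to a reduced word of an $n$-large element: append $n$ copies of a list of all
the indices, and skip each letter that does not increase the length.

\begin{theorem}\label{th:main}
Let $\lambda,\mu,\nu$ be dominant integral weights for an arbitrary Kac--Moody algebra $\g$,
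with $\lambda+\nu-\mu$ a sum of $n$ simple roots. Let $w$ be $n$-large and $\ii\in R(w)$.
Then $c_{\lambda,\nu}^\mu$ is the number of $t\in\ZZ^m$ such that:

\smallskip\noindent
{\rm(1)} $\sum_kd_k(\pi)t_k\ge0$ for all $i$, all $u$ covered by $w$, and all $\ii$-trails
$\pi$ from $\omega_i^\vee$ to $u^{-1}\omega_i^\vee$;

\smallskip\noindent
{\rm(2)} $\sum_kt_k\alpha_{i_k}=\lambda+\nu-\mu$;

\smallskip\noindent
{\rm(3)} $\sum_kd_k(\pi)t_k\ge-\lambda_i$ for all $i$ and all $\ii$-trails $\pi$ from
$s_i\omega_i^\vee$ to $w^{-1}\omega_i^\vee$;

\smallskip\noindent
{\rm(4)} $\sigma_k(t)\le\nu_{i_k}$ for $k=1,\dots,m$.
\end{theorem}

If $\lambda+\nu-\mu$ is not a sum of simple roots then $c_{\lambda,\nu}^\mu=0$, so the theorem
covers all the multiplicities.

\subsection{Generating polynomials of trails}
\label{sec:formula}
For any $w\in W$ and $\ii\in R(w)$, define Laurent polynomials
$$\Phi_i=\Phi_i^\ii=\sum_\pi N_\pi\,t_1^{d_1(\pi)}\cdots t_m^{d_m(\pi)},\qquad
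\vartheta_k=\vartheta_k^\ii=t_k+\Phi_{i_k}^{(i_{k+1},\dots,i_m)}(t_{k+1},\dots,t_m),$$
where $\pi$ runs over the $\ii$-trails from $s_i\omega_i^\vee$ to $w^{-1}\omega_i^\vee$.
The map $(c_k)\mapsto(d_k)$ is an affine unimodular transformation of $\ZZ^m$, so different
trails give different monomials.

\begin{theorem}\label{th:formula}
Put $i_0=i$, introduce a variable $t_0$, and for $1\le l\le m$ let
$$\partial_l=t_l^{-1}\sum_{0\le p<l,\ i_p=i_l}\Bigl(\prod_{p<q<l}t_q^{-a_{i_l,i_q}}\Bigr)
\frac{\partial}{\partial t_p} .$$
Then
$$t_0+\Phi_i=\exp(\partial_m)\cdots\exp(\partial_1)\,t_0,\qquad
\vartheta_k=\exp(\partial_m)\cdots\exp(\partial_{k+1})\,t_k ,$$
and each exponential series terminates on the Laurent polynomial to which it is applied.
\end{theorem}

\begin{example}\label{ex:affine}
Let $a_{12}=a_{21}=-2$ and $\ii=(1,2,1,2)$. The removable positions are $1$ and $4$.
We find $\vartheta_4=t_4$ and
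$$\vartheta_1=t_1+\frac{(t_2+t_3^2/t_4)^2}{t_3}
=t_1+\frac{t_2^2}{t_3}+\frac{2t_2t_3}{t_4}+\frac{t_3^3}{t_4^2} .$$
\end{example}

\subsection{Minimal systems of inequalities}
\label{sec:minimal}
By a \emph{vertex} of a Laurent polynomial we mean a vertex of its Newton polytope.

\begin{theorem}\label{th:minimal}
For any $w$ and any $\ii\in R(w)$, conditions {\rm(1)} and {\rm(3)} of
Theorem~\ref{th:main} are respectively equivalent to:

\smallskip\noindent
$(1')$ $d\cdot t\ge0$ for every removable $k$ and every vertex $d$ of $\vartheta_k$;

\smallskip\noindent
$(3')$ $d\cdot t\ge-\lambda_i$ for every $i$ and every vertex $d$ of $\Phi_i$.

\smallskip\noindent
Regard $(1')$, $(3')$ and {\rm(4)} as a system in the real variables $t_k$,
$\lambda_i\ge0$ and $\nu_i\ge0$. Then no inequality of this system follows from the others.
\end{theorem}

In Example~\ref{ex:affine}, the system $(1')$ reads $t_1\ge0$, $2t_2\ge t_3$, $3t_3\ge2t_4$,
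$t_4\ge0$. The only monomial discarded is the one with coefficient $2$, in line with the
conjecture of \cite{KS}. In general the vertices cannot be recognized in this way.

\begin{theorem}\label{th:counter}
There exist a symmetrizable Cartan matrix of size $5$, a reduced word $\ii$, and an index $i$
such that the word $(i,\ii)$ is reduced, and:

\smallskip\noindent
{\rm(i)} some exponent of $\Phi_i^\ii$ has coefficient $1$ but is not a vertex;

\smallskip\noindent
{\rm(ii)} some lattice point of the Newton polytope of $\Phi_i^\ii$ is not an exponent.
\end{theorem}

The first position of $(i,\ii)$ is removable, so both phenomena also occur in $(1')$.
Part (ii) should be compared with the convexity expected in \cite[Section~1.7]{J}.
The opposite properties are conjectured for $F$-polynomials of cluster monomials in \cite{Fei},
and asserted in \cite{LP}. Our example is checked by direct computation, and we do not
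discuss its cluster interpretation.

\section{String cones}
\label{sec:string}

\subsection{Background on the Kashiwara embedding}
In this section $A$ is symmetrizable. Let $B(\infty)$ be Kashiwara's crystal for $\g$, with
highest element $b_\infty$ and involution $*$. Extend $\ii$ to an infinite sequence in which
every index occurs infinitely often. Let $\Psi(b)=(t_1,t_2,\dots)$ be the string of $b^*$ in
the direction of this sequence. We need the following facts \cite{K1,K2,NZ,N1}.

\smallskip\noindent
(K1) The map $\Psi$ is injective, $\Psi(b_\infty)=0$, $\wt b=-\sum t_k\alpha_{i_k}$, and
$\varepsilon_j(b)=\max_{i_k=j}\sigma_k(t)$. The operator $\tilde f_j$ adds $1$ to $t_k$ for
the smallest $k$ attaining this maximum.

\smallskip\noindent
(K2) The set $B(\lambda)=\{b:\varepsilon_i^*(b)\le\lambda_i\text{ for all }i\}$ contains
$b_\infty$. It contains $\tilde f_jb$ if and only if it contains $b$ and
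$\varepsilon_j(b)+\la\alpha_j^\vee,\lambda+\wt b\ra>0$.

\subsection{String cones of Demazure crystals}
Let $B_\ii(\infty)$ be the Demazure crystal consisting of the elements
$\tilde f_{i_m}^{n_m}\cdots\tilde f_{i_1}^{n_1}b_\infty$. For any $A$, let
$C_\ii\subset\RR^m$ be the cone defined by condition (1) of Theorem~\ref{th:main}.
We identify $t\in\ZZ^m$ with $(t,0,0,\dots)$.

\begin{theorem}\label{th:string}
For any $w$ and $\ii\in R(w)$, the map $\Psi$ is a bijection from $B_\ii(\infty)$ onto
$C_\ii\cap\ZZ^m$. If $b\in B_\ii(\infty)$ and $t=\Psi(b)$, then
$$\varepsilon_i^*(b)=\max\Bigl(0,\ \max_\pi\Bigl(-\sum_kd_k(\pi)t_k\Bigr)\Bigr),$$
where $\pi$ runs over the $\ii$-trails from $s_i\omega_i^\vee$ to $w^{-1}\omega_i^\vee$.
The facets of $C_\ii$ correspond bijectively to the inequalities $(1')$.
\end{theorem}

If the whole infinite sequence is reduced, then $B(\infty)$ is the union of the Demazure
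crystals of its initial segments. The theorem then describes all of $\Psi(B(\infty))$.

\section{Geometric lifting and tropicalization}
\label{sec:lift}

\subsection{Background on tropicalization}
Order the field $K=\RR((\epsilon))$ by the sign of the lowest coefficient. Let
$\OO=\RR[[\epsilon]]$, and let $\val$ be the valuation. For $a,b\ge0$ we have
$\val(a+b)=\min(\val a,\val b)$. Hence a subtraction-free rational expression $Q$ satisfies
$\val Q(\tau)=[Q](\val\tau)$ for all $\tau\in K_{>0}^m$, where $[Q]$ is its tropicalization
in the min-plus convention. We set $[0]=+\infty$. If $Q$ is equal to a Laurent polynomial
with set of exponents $E$, then
\begin{equation}\label{eq:trop}
[Q](t)=\min_{d\in E}\,d\cdot t .
\end{equation}
Indeed, both sides are continuous and positively homogeneous, and they agree at the integer
points where the numbers $d\cdot t$ are distinct.

\subsection{Factorizations}
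After any extension of scalars, each $j\in I$ gives an action $\phi_j$ of $SL_2$ on every
integrable ${}^L\g$-module. Put
$$x_j(a)=\phi_j\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
\bar s_j=\phi_j\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
z_j(t)=\phi_j\begin{pmatrix}t&0\\1&t^{-1}\end{pmatrix},$$
and $z_\ii(t)=z_{i_m}(t_m)\cdots z_{i_1}(t_1)$. If $n=\la\gamma,\alpha_j\ra\ge0$, then
\begin{equation}\label{eq:signs}
\bar s_jv_\gamma=v_{s_j\gamma},\qquad \bar s_jv_{s_j\gamma}=(-1)^nv_\gamma,\qquad
e_j^{(n)}v_{s_j\gamma}=v_\gamma .
\end{equation}
On vectors of weight $\gamma$, the operator $z_j(t)$ equals
$\sum_ct^{\la\gamma,\alpha_j\ra-c}f_j^{(c)}$. Thus, as in \cite[Theorem~5.8]{BZ},
\begin{equation}\label{eq:coeff}
\text{the coefficient of $v_\delta$ in $z_\ii(t)v_\gamma$ is }\sum_\pi N_\pi t^{d(\pi)},
\end{equation}
the sum being over the $\ii$-trails from $\gamma$ to $\delta$. For
$\gamma\in W\omega_i^\vee$, let $\Delta_\gamma(g)$ be the coefficient of $v_\gamma$ in $gv_i$.

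\begin{proposition}\label{pr:commute}
Let $\ii$ be any word and $j\in I$. Put
$$P=\prod_lt_l^{-a_{j,i_l}},\qquad
S_k=\sum_{l\ge k,\ i_l=j}t_l^{-1}\prod_{q>l}t_q^{-a_{j,i_q}} .$$
Then $x_j(a)z_\ii(t)=z_\ii(R_j^at)\,x_j(b)$, where
$$(R_j^at)_k=t_k\,\frac{1+aS_k}{1+aS_{k+1}},\qquad b=\frac{aP}{1+aS_1} .$$
Moreover, $R_j^aR_j^{a'}=R_j^{a+a'}$.
\end{proposition}

For the rest of the paper $\ii\in R(w)$, unless stated otherwise. If $m\ge1$, we write
$$\ii'=(i_1,\dots,i_{m-1}),\qquad t''=R_{i_m}^{1/t_m}(t_1,\dots,t_{m-1}) .$$

\begin{proposition}\label{pr:factor}
The $\vartheta_k$ and the nonzero $\Phi_i$ have subtraction-free expressions. We have
$\vartheta_m=t_m$, and $\vartheta_k^\ii(t)=\vartheta_k^{\ii'}(t'')$ for $k<m$. The operator
$$U=x_{i_m}(\vartheta_m)\bar s_{i_m}\cdots x_{i_1}(\vartheta_1)\bar s_{i_1}$$
satisfies $z_\ii(t)v_i=Uv_i$ and $z_\ii(t)f_iv_i=U(f_iv_i+\Phi_iv_i)$.
\end{proposition}

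\begin{proposition}\label{pr:minors}
{\rm(i)} $\Delta_\gamma(z_\ii(\tau))\ge0$ for all $\tau\in K_{>0}^m$ and all
$\gamma\in W\omega_i^\vee$.

\noindent
{\rm(ii)} $\Delta_{w^{-1}\omega_i^\vee}(z_\ii(t))=1$. If $k$ is removable, then
$\Delta_{u_k^{-1}\omega_i^\vee}(z_\ii(t))=\vartheta_k^N$, where
$N=\la\omega_i^\vee,w_{k-1}\alpha_{i_k}\ra\ge0$.
\end{proposition}

Since $w_{k-1}\alpha_{i_k}$ is a positive root, the exponent $N$ is positive for some $i$.

\subsection{Integrality}
Let $L_i=V_{\omega_i^\vee}\otimes_\RR\OO$. Call $\tau\in K_{>0}^m$ \emph{admissible} for
$\ii$ if $\vartheta_k(\tau)\in\OO$ for all $k$.

\begin{proposition}\label{pr:integral}
{\rm(i)} A point $\tau\in K_{>0}^m$ is admissible if and only if $z_\ii(\tau)v_i\in L_i$ for
all $i$.

\noindent
{\rm(ii)} Suppose that $g\,z_\ii(\tau)=z_\kk(\tau')\,x_j(b)$, where $\ii$ and $\kk$ are reduced
words, $\tau$ and $\tau'$ are positive, $b\in K$, and $g$ is a product of operators $\bar s_p$
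and $x_p(a)$ with $a\in\OO$. Then $\tau$ is admissible if and only if $\tau'$ is. In that case
$$\Phi_i^\ii(\tau)\equiv\Phi_i^\kk(\tau')+\delta_{ij}b\pmod\OO\qquad(i\in I).$$
\end{proposition}

\begin{proposition}\label{pr:cone}
For $t\in\RR^m$, the following are equivalent: {\rm(a)} $t\in C_\ii$;
{\rm(b)} $[\vartheta_k](t)\ge0$ for all removable $k$;
{\rm(c)} $[\vartheta_k](t)\ge0$ for all $k$.
\end{proposition}

\section{Proofs of results in Sections~\ref{sec:lift} and \ref{sec:formula}}
\label{sec:pf-lift}

\pf{Proposition~\ref{pr:commute}}
We have
\begin{equation}\label{eq:local}
x_j(a)z_i(t)=
\begin{cases}
z_i(t)\,x_j(at^{-a_{ji}})&\text{if }i\ne j,\\[2pt]
z_j(t+a)\,x_j\bigl(\frac{a}{t(t+a)}\bigr)&\text{if }i=j.
\end{cases}
\end{equation}
The first case holds because $e_j$ commutes with $f_i$, and the second is an identity in $SL_2$.
Move $x_j(a)$ to the right by these rules. By descending induction on $k$, its parameter on
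reaching the factor $z_{i_k}(t_k)$ is $a\prod_{l>k}t_l^{-a_{j,i_l}}/(1+aS_{k+1})$.
This gives the formulas. In each case of \eqref{eq:local}, moving $x_j(a')$ and then $x_j(a)$
has the same effect as moving $x_j(a+a')$, which gives the last assertion.
\epf

\pf{Proposition~\ref{pr:factor}}
In $SL_2$ we have $z_j(t)=x_j(t)\bar s_jx_j(t^{-1})$. So for $j=i_m$,
\begin{equation}\label{eq:step}
z_\ii(t)=x_j(t_m)\,\bar s_j\,z_{\ii'}(t'')\,x_j(b_m),
\end{equation}
where $t''$ and $b_m$ are subtraction-free. Iterating, we obtain
$$z_\ii(t)=U\,x_{i_1}(b_1)\cdots x_{i_m}(b_m),\qquad
U=x_{i_m}(\theta_m)\bar s_{i_m}\cdots x_{i_1}(\theta_1)\bar s_{i_1},$$
with subtraction-free $\theta_k$ and $b_k$. Put $\Theta_i=\sum_{i_k=i}b_k$. Then
$z_\ii(t)v_i=Uv_i$ and $z_\ii(t)f_iv_i=U(f_iv_i+\Theta_iv_i)$. It remains to show that
$\Theta_i=\Phi_i$ and $\theta_k=\vartheta_k$.

Let $G_k=\bar s_{i_k}\cdots\bar s_{i_1}$ and $E_k=G_k^{-1}e_{i_k}G_k$. Then
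\begin{equation}\label{eq:U}
U=G_m\exp(\theta_mE_m)\cdots\exp(\theta_1E_1).
\end{equation}
Here $G_mv_i=v_{w^{-1}\omega_i^\vee}$, and $E_k$ lowers weights by the positive root $\beta_k$.
So the coefficient of $v_{w^{-1}\omega_i^\vee}$ is $1$ in $Uv_i$ and $0$ in $Uf_iv_i$.
Comparing with \eqref{eq:coeff} gives $\Theta_i=\Phi_i$.

Now fix $k$. On the positions after $k$, the first $m-k$ iterations of \eqref{eq:step} are the
same as for the word $(i_{k+1},\dots,i_m)$. By \eqref{eq:local}, each resulting factor
$x_j(b)$ adds $\delta_{j,i_k}b$ to the $k$th coordinate. Hence $\theta_k-t_k$ is the function
$\Theta_{i_k}$ of that shorter reduced word, and $\theta_k=\vartheta_k$.
\epf

\pf{Theorem~\ref{th:formula}}
Let $j=i_m$. By \eqref{eq:step} and the preceding proof,
$\Phi_i^\ii(t)=\Phi_i^{\ii'}(t'')+\delta_{ij}b_m$. For the word $(i,\ii')$, the map
$R_j^{1/t_m}$ sends $(t_0,\dots,t_{m-1})$ to $(t_0+\delta_{ij}b_m,t'')$. Thus this substitution
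turns $t_0+\Phi_i^{\ii'}$ into $t_0+\Phi_i^\ii$. By Proposition~\ref{pr:commute}, the $R_j^a$
form a one-parameter group with velocity field $t_m\partial_m$. The Taylor expansion of the
substitution in $a=t_m^{-1}$ is therefore $\exp(\partial_m)$. The expansion terminates because
$\Phi_i^\ii$ is a Laurent polynomial. The first formula follows by induction on $m$, and the
second is the first applied to $(i_{k+1},\dots,i_m)$.
\epf

For $\xi\in\hh^*$, put $t(\xi)=(\la\beta_1,\xi\ra,\dots,\la\beta_m,\xi\ra)$. All the
coordinates of $t(\rho)$ are positive integers. Part (ii) of the next lemma goes back to
Dyer \cite{D}.

\begin{lemma}\label{lem:grading}
{\rm(i)} Every exponent $d$ of $\vartheta_k$ satisfies $d\cdot t(\xi)=\la\beta_k,\xi\ra$.
Every exponent $d$ of $\Phi_i$ satisfies $d\cdot t(\xi)=-\la\alpha_i^\vee,\xi\ra$.

\noindent
{\rm(ii)} If $k$ is removable, there is $\eta\in\hh^*$ with $\la\beta_k,\eta\ra=0$ and
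$\la\beta_l,\eta\ra>0$ for all $l\ne k$.
\end{lemma}

\begin{proof}
(i) Along a trail we have $s_{i_l}\gamma_l=\gamma_{l-1}-d_l\alpha_{i_l}^\vee$. So
$d_l\beta_l=w_{l-1}\gamma_{l-1}-w_l\gamma_l$, and $\sum_ld_l\beta_l=\gamma_0-w\gamma_m$.
For the trails in $\Phi_i$ this sum is $-\alpha_i^\vee$. Applying this to
$(i_{k+1},\dots,i_m)$, we see that the exponents of $\vartheta_k-t_k$ give
$w_k(-\alpha_{i_k}^\vee)=\beta_k$.

(ii) Let $u=u_k$. The roots $\beta_k$ and $u^{-1}\beta_k=-w^{-1}\beta_k$ are positive. Put
$$\eta=\la u^{-1}\beta_k,\rho\ra\,\rho-\la\beta_k,\rho\ra\,u\rho .$$
Then $\la\beta_k,\eta\ra=0$, so $\eta$ is fixed by $s_{\beta_k}$. Also, $\eta$ is positive on
every positive root made negative by $u^{-1}$. These roots are the $\beta_l$ with $l<k$ and the
$s_{\beta_k}\beta_l$ with $l>k$.
\end{proof}

\pf{Proposition~\ref{pr:minors}}
(i) For $\gamma=\omega_i^\vee$, the function $\Delta_\gamma(z_\ii(\tau))$ is a monomial with
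coefficient $1$. Suppose that (i) holds for $\gamma$ and that $n=\la\gamma,\alpha_j\ra>0$.
By \eqref{eq:signs}, $\Delta_\gamma(x_j(a)z_\ii(\tau))$ is a polynomial in $a$ of degree at
most $n$, and the coefficient of $a^n$ is $\Delta_{s_j\gamma}(z_\ii(\tau))$. For every
$a\in K_{>0}$ this polynomial equals $\Delta_\gamma(z_\ii(R_j^a\tau))\ge0$. Hence the
coefficient of $a^n$ is nonnegative, and (i) holds for $s_j\gamma$.

(ii) The first equality was noted after \eqref{eq:U}. For the second, observe that
$u_k^{-1}\omega_i^\vee=w^{-1}(\omega_i^\vee-N\beta_k)$. By Lemma~\ref{lem:grading}(ii), a
nonnegative combination of the $\beta_l$ equal to $N\beta_k$ involves only $\beta_k$.
So by \eqref{eq:U}, the component of $Uv_i$ of weight $u_k^{-1}\omega_i^\vee$ is
$\vartheta_k^NG_mE_k^{(N)}v_i$. By \eqref{eq:signs} this is
$\pm\vartheta_k^Nv_{u_k^{-1}\omega_i^\vee}$, and by (i) the sign is $+$.
\epf

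\pf{Proposition~\ref{pr:integral}}
The operators $\bar s_p$ and $x_p(a)$ with $a\in\OO$ are automorphisms of each $L_i$.

(i) If $\tau$ is admissible then $z_\ii(\tau)v_i=Uv_i\in L_i$. Conversely, suppose that all
these vectors lie in the $L_i$. The position $m$ is removable, so
Proposition~\ref{pr:minors}(ii) gives $\tau_m=\vartheta_m(\tau)\in\OO$. By \eqref{eq:step},
$z_{\ii'}(\tau'')v_i\in L_i$ for all $i$, and induction on $m$ applies.

(ii) Let $U$ and $U'$ be the operators of Proposition~\ref{pr:factor} for $\tau$ and $\tau'$.
Applying the given identity to $v_i$ yields $gUv_i=U'v_i$, so the first claim follows from (i).
Applying it to $f_iv_i$ yields
$$\bigl(\Phi_i^\ii(\tau)-\Phi_i^\kk(\tau')-\delta_{ij}b\bigr)U'v_i=U'f_iv_i-gUf_iv_i .$$
In the admissible case the right side lies in $L_i$. Since one coordinate of $U'v_i$ equals
$1$, the congruence follows.
\epf

\pf{Proposition~\ref{pr:cone}}
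The equivalence of (a) and (b) follows from \eqref{eq:trop}, \eqref{eq:coeff} and
Proposition~\ref{pr:minors}(ii). To deduce (c) from (b), we first prove the following.

\smallskip\noindent
$(*)$ If $\tau$ is admissible and $\vartheta_k(\tau)\in\epsilon\OO$ for all removable $k$, then
$\vartheta_k(\tau)\in\epsilon\OO$ for all $k$.

\smallskip
Let $j=i_m$. We have $\tau_m\in\epsilon\OO$, and $\tau''$ is admissible for $\ii'$. By induction
on $m$, it suffices to show that $\vartheta_k(\tau)\in\epsilon\OO$ when $k$ is removable in
$\ii'$ but not in $\ii$. Let $u$ be the product of the word obtained by deleting $i_k$ from
$\ii'$. Then $u\alpha_j$ is a negative real root. A real root is primitive in the root lattice,
so $\la\omega_i^\vee,u\alpha_j\ra$ is odd and negative for some $i$. Put
$\gamma=u^{-1}\omega_i^\vee$. By \eqref{eq:step},
$$z_\ii(\tau)v_i\equiv\bar s_jz_{\ii'}(\tau'')v_i\pmod{\epsilon L_i},$$
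and $\bar s_jv_\gamma=-v_{s_j\gamma}$ by \eqref{eq:signs}. Therefore
$$\Delta_{s_j\gamma}(z_\ii(\tau))+\Delta_\gamma(z_{\ii'}(\tau''))\in\epsilon\OO .$$
Both terms are nonnegative by Proposition~\ref{pr:minors}(i), so both lie in $\epsilon\OO$.
The second is a nonnegative power of $\vartheta_k(\tau)$ by Proposition~\ref{pr:minors}(ii).
This proves $(*)$.

Conditions (b) and (c) define rational polyhedral cones. If these differ, some rational $t$
satisfies (b) but not (c). By Lemma~\ref{lem:grading}(i), adding $s\,t(\rho)$ to $t$ increases
$[\vartheta_k]$ by $s\la\beta_k,\rho\ra$. Take the least $s>0$ for which (c) holds, and clear
denominators. At the resulting integer point, all $[\vartheta_k]$ are nonnegative, those with
removable $k$ are positive, and at least one is zero. Any $\tau\in K_{>0}^m$ with this valuation
contradicts $(*)$.
\epf

\section{Proofs of results in Sections~\ref{sec:main} and \ref{sec:string}}
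\label{sec:pf-main}

Fix a dominant integral $\lambda$. Let $\TT_\ii(\lambda)$ be the set of $t\in\ZZ^m$ satisfying
conditions (1) and (3) of Theorem~\ref{th:main}. By Proposition~\ref{pr:cone} and
\eqref{eq:trop}, for any $\tau\in K_{>0}^m$ with $\val\tau=t$ we have
\begin{equation}\label{eq:member}
t\in\TT_\ii(\lambda)\iff\tau\text{ is admissible and }
\epsilon^{\lambda_i}\Phi_i(\tau)\in\OO\text{ for all }i .
\end{equation}
For $t\in\ZZ^m$, put
$$\wt t=\lambda-\sum_kt_k\alpha_{i_k},\qquad\varepsilon_j(t)=\max_{i_k=j}\sigma_k(t),\qquad
\varphi_j(t)=\varepsilon_j(t)+\la\alpha_j^\vee,\wt t\ra ,$$
where $\max\emptyset=-\infty$. Suppose $j$ occurs in $\ii$. Let $\tilde e_j$ subtract $1$ from
$t_k$ for the largest $k$ attaining this maximum, and let $\tilde f_j$ add $1$ to $t_k$ for the
smallest such $k$. Decreasing $t_k$ by $1$ lowers $\sigma_k$ by $1$, lowers each $\sigma_l$ with
$l<k$ and $i_l=i_k$ by $2$, and fixes each $\sigma_l$ with $l>k$. It follows that $\tilde e_j$
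and $\tilde f_j$ are mutually inverse, and that $\tilde e_j$ lowers $\varepsilon_j$ by $1$ and
raises $\varphi_j$ by $1$.

\begin{lemma}\label{lem:crystal}
{\rm(a)} Suppose $\varepsilon_j(t)\ge1$. Then $t\in\TT_\ii(\lambda)$ if and only if
$\tilde e_jt\in\TT_\ii(\lambda)$ and $\varphi_j(t)\ge0$.

\noindent
{\rm(b)} If $t\in\TT_\ii(\lambda)$, then
$\max(0,\varepsilon_j(t))+\la\alpha_j^\vee,\wt t\ra\ge0$ for all $j$.

\noindent
{\rm(c)} $\TT_\ii(\lambda)\cap\{t_m=0\}=\TT_{\ii'}(\lambda)\times\{0\}$.
\end{lemma}

\begin{proof}
Let $\tau_k=\epsilon^{t_k}$. In the notation of Proposition~\ref{pr:commute},
$$\val S_k=-\max_{l\ge k,\ i_l=j}\sigma_l(t),\qquad
\val P=\la\alpha_j^\vee,\wt t\ra-\lambda_j .$$
Let $a\in\OO$ be positive, and write $x_j(a)z_\ii(\tau)=z_\ii(\tau')x_j(b)$. Then $\tau'$ and $b$
are positive. Apply Proposition~\ref{pr:integral}(ii) and \eqref{eq:member}. Since
$\lambda_i\ge0$, and there is no cancellation in the sum $\Phi_j(\tau')+b$, we get
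\begin{equation}\label{eq:transfer}
t\in\TT_\ii(\lambda)\iff\val\tau'\in\TT_\ii(\lambda)\ \text{ and }\ \lambda_j+\val b\ge0 .
\end{equation}

For (a), take $a=\epsilon^{\varepsilon_j(t)-1}$. Then $\val(1+aS_k)$ is $-1$ if the maximum
$\varepsilon_j(t)$ is attained at some $l\ge k$, and is $0$ otherwise. So
$\val\tau'=\tilde e_jt$ and $\lambda_j+\val b=\varphi_j(t)$.

For (b), take $a=1$. Then $\lambda_j+\val b$ is the left side of the required inequality.

For (c), we have $\tau_m=1$, so $z_\ii(\tau)=g\,z_{\ii'}(\tau_1,\dots,\tau_{m-1})$ with
$g=x_{i_m}(1)\bar s_{i_m}x_{i_m}(1)$. Apply Proposition~\ref{pr:integral}(ii) with $b=0$.
\end{proof}

The next lemma follows Kashiwara's treatment of Demazure crystals \cite{K1}.

\begin{lemma}\label{lem:character}
Let $j=i_m$. The set $\TT_\ii(\lambda)$ consists of the points $\tilde f_j^{\,p}t$ with
$t\in\TT_{\ii'}(\lambda)\times\{0\}$ and $0\le p\le\varphi_j(t)$. It is finite, and
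$\sum_{t\in\TT_\ii(\lambda)}e^{\wt t}=\ch V_{\lambda,w^{-1}}$.
\end{lemma}

\begin{proof}
On $\TT_\ii(\lambda)$ we have $\varepsilon_j(t)\ge\sigma_m(t)=t_m=[\vartheta_m](t)\ge0$.
By Lemma~\ref{lem:crystal}(a),(b), the set $\TT_\ii(\lambda)$ is a disjoint union of chains
$\{\tilde f_j^{\,p}t^\circ:0\le p\le\varphi_j(t^\circ)\}$ with $\varepsilon_j(t^\circ)=0$.
Each top element $t^\circ$ has last coordinate $0$. With Lemma~\ref{lem:crystal}(c), this proves
the first assertion, and finiteness follows by induction.

If $\varepsilon_j(t)>0$ and $t_m=0$, then neither $\tilde e_j$ nor $\tilde f_j$ changes $t_m$.
So a chain meets $\TT_{\ii'}(\lambda)\times\{0\}$ either in $t^\circ$ alone or in the whole
chain. The character of the chain is $D_je^{\wt t^\circ}$, and $D_j^2=D_j$. In both cases, then,
$D_j$ takes the character of the intersection to that of the chain. Induction and
\eqref{eq:Dem} complete the proof.
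\end{proof}

\pf{Theorem~\ref{th:main}}
Put $\xi_u=u(\mu+\rho)-\nu-\rho$. By \eqref{eq:WK} and the $W$-invariance of $\ch V_\lambda$,
\begin{equation}\label{eq:alt}
c_{\lambda,\nu}^\mu=\sum_{u\in W}\sgn(u)\dim V_\lambda(\xi_u).
\end{equation}
A nonzero term requires $u^{-1}\xi_u\le\lambda$, that is,
$\nu+\rho-u^{-1}(\nu+\rho)\le\lambda+\nu-\mu$. So there are only finitely many of them.

Let $c(\ii)$ be the number of integer solutions of (1)--(4). We claim that, for \emph{any} $w$
and any $\ii\in R(w)$,
\begin{equation}\label{eq:alt-w}
c(\ii)=\sum_{u\in W}\sgn(u)\dim V_{\lambda,w^{-1}}(\xi_u).
\end{equation}
By Lemma~\ref{lem:character}, the right side is a sum over $t\in\TT_\ii(\lambda)$, in which $t$
contributes $\sgn(u)$ if $\nu+\rho+\wt t=u(\mu+\rho)$ for some $u$, and $0$ otherwise.
If $t$ satisfies (4), then $\nu+\wt t$ is dominant by Lemma~\ref{lem:crystal}(b). Such a $t$
contributes $1$ if it satisfies (2), and $0$ if it does not.

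The remaining points cancel by a reflection argument of the kind used in \cite{L1}.
Suppose $t$ violates (4). Let $k$ be the largest violating position, and put $j=i_k$ and
$\ell=\varepsilon_j(t)+\varphi_j(t)$. Let $t^{(p)}$ be the point with $\varepsilon_j=p$ in the
$\tilde e_j$-orbit of $t$. By Lemma~\ref{lem:crystal}(a), the points $t^{(p)}$ with
$\nu_j+1\le p\le\ell$ lie in $\TT_\ii(\lambda)$, and $t$ is one of them. Two consecutive ones
differ in a single position $l$. Both violate (4) at $l$, and they have the same $\sigma_{l'}$
for $l'>l$. So all these points have the same largest violating position $k$. Consequently, the
rule $t^{(p)}\mapsto t^{(\ell+\nu_j+1-p)}$ defines an involution on the set of points of
$\TT_\ii(\lambda)$ violating (4). Since
$$\la\alpha_j^\vee,\nu+\rho+\wt t^{(p)}\ra=\nu_j+1+\ell-2p ,$$
the involution acts on $\nu+\rho+\wt t$ by $s_j$. It therefore reverses the sign of the
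contribution, and \eqref{eq:alt-w} follows.

A vector obtained from the highest vector of $V_\lambda$ by $n$ simple lowering operators lies
in the Demazure module of an element of length at most $n$. Demazure modules increase with the
Bruhat order. So if $w$ is $n$-large, then $V_{\lambda,w^{-1}}(\xi)=V_\lambda(\xi)$ whenever
$\lambda-\xi$ has height at most $n$.

Now let $w$ be as in the theorem. Extend $\ii$ to a reduced word $\kk$ of an element so large
that the right sides of \eqref{eq:alt} and of \eqref{eq:alt-w} for $\kk$ agree term by term.
Then $c(\kk)=c_{\lambda,\nu}^\mu$. By Lemma~\ref{lem:crystal}(c), appending zeros embeds
$\TT_\ii(\lambda)$ into $\TT_\kk(\lambda)$. Both sets have $\dim V_\lambda(\mu-\nu)$ points of
weight $\mu-\nu$, so these points correspond bijectively. Appending zeros does not affect (4).
Hence $c(\ii)=c(\kk)$.
\epf

\pf{Theorem~\ref{th:string}}
We show by induction on $m$ that $\Psi(B_\ii(\infty)\cap B(\lambda))=\TT_\ii(\lambda)$. This is
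clear for $m=0$. Let $j=i_m$. For $t\in\ZZ^m$ with $\varepsilon_j(t)\ge0$, the function
$\varepsilon_j$ and the operator $\tilde f_j$ defined in this section agree with those in (K1),
because $\sigma_l(t)=0$ for $l>m$. By (K2), the sets $\Psi(B_\ii(\infty)\cap B(\lambda))$ obey
the recursion of Lemma~\ref{lem:character}, which gives the inductive step.

Taking the union over all $\lambda$ proves the first assertion. Next fix $i$, and let
$\lambda_{i'}$ be large for all $i'\ne i$. For every integer $\lambda_i\ge0$, we find that
$\varepsilon_i^*(b)\le\lambda_i$ if and only if $[\Phi_i](t)\ge-\lambda_i$. This is the formula
for $\varepsilon_i^*$. Finally, $t(\rho)$ is an interior point of $C_\ii$ by
Lemma~\ref{lem:grading}(i). So the assertion on facets follows from Theorem~\ref{th:minimal},
which is proved below.
\epf

\section{Proofs of results in Section~\ref{sec:minimal}}
\label{sec:pf-min}

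\pf{Theorem~\ref{th:minimal}}
The equivalences follow from Proposition~\ref{pr:cone} and \eqref{eq:trop}. For each inequality,
we exhibit a point that violates it and satisfies all the others. Those $\lambda_i$ and $\nu_i$
which are not specified are taken very large.

Let $k$ be removable, and let $d$ be a vertex of $\vartheta_k$. Choose $t$ such that $d\cdot t$
is smaller than $d'\cdot t$ for every other exponent $d'$ of $\vartheta_k$. By
Lemma~\ref{lem:grading}(i), adding a multiple of $t(\rho)$ shifts all these numbers equally.
So we can arrange that only $d\cdot t$ is negative. Now add a large multiple of $t(\eta)$, with
$\eta$ as in Lemma~\ref{lem:grading}(ii). This leaves those numbers unchanged, and makes
$[\vartheta_l](t)$ positive for every $l\ne k$.

Let $d$ be a vertex of $\Phi_i$. Choose $t$ such that $d$ is the unique exponent of $\Phi_i$
minimizing $d\cdot t$. After adding a large multiple of $t(\rho)$, we have $t\in C_\ii$ and
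$d\cdot t<0$, and $d$ is still the unique minimizer. Take $\lambda_i$ slightly smaller than
$-d\cdot t$.

Finally, consider the inequality (4) at a position $k$, and put $j=i_k$. Let $t$ agree with
$t(\rho)$ in the first $k$ coordinates and vanish in the others. Summing the identities
$a_{j,i_l}\beta_l=w_{l-1}\alpha_j^\vee-w_l\alpha_j^\vee$ over $p<l\le k$, we get
$\sigma_p(t)=\la\beta_k,\rho\ra>0$ for all $p\le k$ with $i_p=j$. Also $\sigma_l(t)=0$ for $l>k$.
Decrease $t_k$ by a small positive rational number. Then $\sigma_k(t)$ is positive and strictly
larger than every other $\sigma_p(t)$ with $i_p=j$. The point $(t_1,\dots,t_k)$ is still in
$C_{(i_1,\dots,i_k)}$, so $t\in C_\ii$ by Lemma~\ref{lem:crystal}(c), applied to an integral
multiple of $t$ and a large $\lambda$. Take $\nu_j$ slightly smaller than $\sigma_k(t)$.
\epf

\pf{Theorem~\ref{th:counter}}
Let $I=\{0,1,2,3,4\}$ and
$$A=\begin{pmatrix}
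2&-1&-1&0&-1\\
-2&2&-1&0&0\\
-2&-1&2&-2&0\\
0&0&-1&2&-1\\
-1&0&0&-1&2
\end{pmatrix}.$$
The matrix $A\cdot\mathrm{diag}(1,2,2,1,1)$ is symmetric. Take $i=0$ and $\ii=(\jj,0,\kk)$, where
$$\jj=(1,4,2,3,2,3,4,3,2,3,1,2),\qquad\kk=(4,2,3,2,4,3,1,2).$$
The word $(0,\ii)$ is reduced. To see this, apply its reflections in turn to a weight with
coordinates $(1,1,1,1,1)$; each $s_j$ subtracts a positive multiple of the $j$th row of $A$.
(After the second letter $0$ the coordinates are $(-97,93,87,19,95)$, and $\kk$ is reduced.)

The nodes $1,2,3,4$ give a subalgebra of ${}^L\g$ of type $F_4$. Denote its fundamental weights
by $\varpi_1,\dots,\varpi_4$. The vector $f_0v_0$ generates over it the simple module of highest
weight $\varpi_1+\varpi_2+\varpi_4$. We have $w^{-1}\omega_0^\vee=us_0\omega_0^\vee$, where
$u=s_2s_1s_3s_4s_2s_3s_2s_4$. Attach to the letters of $\jj$, in order, the variables
$$h_1,\ r_0,\ p_0,\ q_1,\ p_1,\ q_2,\ r_1,\ q_3,\ p_2,\ q_4,\ h_2,\ p_3 ,$$
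and put $y=\exp(p_3f_2)\exp(h_2f_1)\cdots\exp(r_0f_4)\exp(h_1f_1)$. The coefficient of
$v_{w^{-1}\omega_0^\vee}$ in $yf_0v_0$ is a polynomial in these variables. Its exponents are the
vectors $(c_1,\dots,c_{12})$ of those trails in $\Phi_0$ which have $c_k=0$ for $k>12$, and its
coefficients are the $N_\pi$. Since $c\mapsto d$ is affine unimodular, it is enough to prove
(i) and (ii) for this polynomial.

Embedding the module into the tensor product of three fundamental modules, we see that the
polynomial is a product $XYZ$. Here $X$, $Y$ and $Z$ are the coefficients of $v_{u\varpi}$ in
$yv_\varpi$ for $\varpi=\varpi_2,\varpi_4,\varpi_1$ respectively. Since
$v_{u\varpi_1}=f_2f_1v_{\varpi_1}$, we have
$$Z=h_1(p_0+p_1+p_2+p_3)+h_2p_3 .$$
To find $X$ and $Y$, realize the subalgebra of type $C_3$ with nodes $2,3,4$ on the space
$\RR^6$ with basis $\mathsf e_1,\dots,\mathsf e_6$. In terms of matrix units,
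$f_2=E_{43}$, $f_3=E_{32}+E_{54}$ and $f_4=E_{21}+E_{65}$. Identify $v_{\varpi_4}$ with
$\mathsf e_1$, and $v_{\varpi_2}$ with
$\mathsf e_{123}=\mathsf e_1\wedge\mathsf e_2\wedge\mathsf e_3$. Both vectors are killed by
$f_1$, and
$$v_{u\varpi_4}=f_2f_1\mathsf e_5,\qquad
v_{u\varpi_2}=f_2^{(3)}f_1^{(2)}\mathsf e_{356}=f_2^{(2)}f_1^{(2)}\mathsf e_{456} .$$
For reasons of weight, no other weight vectors of these two $C_3$-modules are carried to
$v_{u\varpi_4}$ or $v_{u\varpi_2}$ by the factor $\exp(p_3f_2)\exp(h_2f_1)$ of $y$. Computing the
coefficients of $\mathsf e_{356}$, $\mathsf e_{456}$ and $\mathsf e_5$ produced by the other
factors gives
\begin{align*}
X&=h_2^2p_3^2r_1^2\Bigl(p_0p_1p_3\,q_1^2(q_3+q_4)^2+p_0p_2p_3\,(q_1+q_2)^2q_4^2\\
&\hspace{6em}+p_1p_2p_3\,q_2^2q_4^2+p_0p_1p_2\,q_1^2q_3^2\Bigr),\\
Y&=h_2p_3\Bigl(r_0p_1\,q_1(q_2+q_3+q_4)+r_0p_2\,(q_1+q_2+q_3)q_4+r_1p_2\,q_3q_4\Bigr).
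\end{align*}

(i) The coefficient of $h_1h_2^3r_0r_1^2p_0p_1^2p_2p_3^4$ in $XYZ$ is
\begin{multline*}
q_1^2(q_3+q_4)^2(q_1+q_2+q_3)q_4\\
+q_1(q_2+q_3+q_4)\bigl(q_1^2(q_3+q_4)^2+(q_1+q_2)^2q_4^2+q_2^2q_4^2+q_1^2q_3^2\bigr).
\end{multline*}
The monomial $q_1^2q_2q_3^2q_4$ occurs once in the first summand. It does not occur in the
second, in which every monomial is divisible by $q_1^3$ or by $q_4^2$. So its coefficient is $1$.
Its exponent is the midpoint of the exponents of $q_1^3q_3^3$ and $q_1q_2^2q_3q_4^2$, both of
which occur.

(ii) At $r_0=0$ the factor $Y$ becomes a monomial, so it suffices to consider $XZ$.
The coefficient of $h_1h_2^2r_1^2p_0p_1p_2p_3^3$ in $XZ$ contains $q_1^2q_3^2$ and $q_2^2q_4^2$.
It does not contain $q_1q_2q_3q_4$, because every monomial of $X$ is divisible by $q_1^2$ or by
$q_4^2$.
\epf

\end{document}
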